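\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\usepackage[round,comma]{natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}

\title{When Does Social Information Crowd Out Attention?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent decides how to learn about a binary state, knowing that she will then see a peer's guess. Dasaratha and He (2026) derive two predictions from symmetric posterior-separable costs: a better peer reduces attention, and an attentive agent ignores the peer. We give a necessary and sufficient condition. For any prior and any cost, the second prediction holds at all stakes if and only if the first holds at almost all stakes for the signal revealed by the agent's choices, and if and only if the cost satisfies a dilution inequality. With a uniform prior and a symmetric, convex, strictly monotone cost, this characterizes the original predictions. We also prove a strong form of a conjecture of Dasaratha and He: in their task, $f$-information can reproduce the behavior generated by any cost whatsoever. Finally, adding any deadline to the drift-diffusion model overturns both predictions.
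\end{abstract}

\section{Introduction}

A doctor who reads a scan often knows that a colleague's opinion will arrive before she has to make a diagnosis. An investor who studies a firm often knows that an analyst's rating is about to appear. Each must decide how hard to look before hearing from someone else. This paper asks which costs of attention make the prospect of better advice a reason to learn less.

\citet{DH} give a sufficient condition. Their agent has a uniform prior on two states and a posterior-separable cost with a symmetric, strictly concave measure of uncertainty. Their Proposition 1, \emph{Attention Substitution}, says that her information falls in the Blackwell order as the peer becomes more accurate. Their Proposition 2, \emph{No Integration}, says that she relies on only one of the two sources, except at one level of peer accuracy. Their experimental subjects violate both predictions. The authors conjecture that $f$-information and iteratively differentiable costs can account for integration, and they leave open whether a natural cost makes attention rise with the peer's accuracy.

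Our main result replaces the sufficient condition with an exact one. It allows any prior and any lower semicontinuous cost. No Integration holds at every stake if and only if being accurate a fraction $w$ of the time costs at least $w$ times as much as being that accurate all of the time. The same inequality characterizes substitution for the signal that the agent's choices reveal. In particular, if she combines the two sources over a range of peer accuracies at some stake, then at a positive measure of stakes a peer leads her to seek stronger evidence than she would seek alone. With a uniform prior and a symmetric, convex, strictly monotone cost, the revealed signal is the acquired signal. In that class the two predictions of \citet{DH} are therefore equivalent once stakes are allowed to vary.

We then prove the conjecture. For every cost there is a single $f$-information that reproduces its accuracy, its reliance on the peer and its expenditure on attention, at all stakes and all peer accuracies. Iteratively differentiable costs can match every finite data set that strictly satisfies the inequalities required by rationality.

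Finally, we find a natural cost under which attention rises. In the drift-diffusion model with any deadline and any nondecreasing flow cost, a slightly informative peer raises both expected sampling time and the accuracy of the agent's own guess. These are the two measures of attention in the experiment. For high stakes we obtain a formula for expected sampling time. It shows that the better of any two imperfect peers induces longer sampling when the deadline is long enough and the stake is then taken large.

\section{Related Literature}

The closest paper is \citet{DH}, whose decision problem we adopt. \citet{W} and \citet{CS} obtain comparative statics for information acquisition when the value of a belief changes by a convex function. The change caused by a better peer is neither convex nor concave. \citet{Ui} and \citet{CLH} study free information that arrives before attention is chosen.

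Posterior separability has been characterized using all decision problems by \citet{Denti} and \citet{OM}. The latter use the ignorance equivalent of \citet{MAS}, and condition (v) of our Proposition~\ref{p:main} says that a safe act is such an equivalent. Our dilution inequality is related to the dilution axiom of \citet{PST}. We show that a comparative static in a single task is enough to force these properties.

Iteratively differentiable costs are due to \citet{LR}, and $f$-information to \citet{BDP}. The first version of the latter paper, which we cite from memory, shows that inconclusive evidence can be robustly optimal under $f$-information in a guessing problem with a safe option. Following a peer is a safe option, so we claim no novelty for the bare existence of an $f$-information that violates No Integration. What we add is that the family excludes no rational behavior in this task. Our constructions use the conjugacy formula of \citet{ODMO} and revealed-preference inequalities in the style of \citet{CD}.

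\citet{MS} relate constant-cost Brownian sampling to posterior separability. Deadlines and time-varying costs, without a peer, are studied by \citet{GP} and \citet{FSS}.

\section{Setup}

The state is $\theta\in\{0,1\}$, with prior $\mu=\PP(\theta=1)\in(0,1)$. The agent picks a distribution $\pi$ of posteriors $p$ with mean $\mu$ and pays $C(\pi)\in[0,\infty]$. A \emph{cost} is any weakly lower semicontinuous $C$ that is zero on the uninformative choice. She then sees a conditionally independent guess that is correct with probability $q\in[\frac12,1]$ in each state. Last, she guesses the state and earns the \emph{stake} $r>0$ if she is right.

Write $X=|p-\frac12|$, $z=q-\frac12$ and $s=rz$. At posterior $p$ her best rule succeeds with probability $\max\{q,\frac12+X\}$. She \emph{keeps} her own guess if $X\ge z$ and \emph{defers} otherwise. Her optimal payoff is $rq+G(r,s)$, where
\[
G(r,s)=\max_\pi\big\{\E_\pi(rX-s)^+-C(\pi)\big\}\qquad(r,s\ge0).
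\]
Let $g(r)=G(r,0)$, which corresponds to having no peer.

Given $\pi$ and $q$, put
\[
w=\PP_\pi(X\ge z),\qquad x=\E_\pi[X\mid X\ge z],
\]
with $x=0$ if $w=0$. The agent keeps her guess with probability $w$ and is then right with probability $\frac12+x$. We call $x$ her \emph{confidence}. Her \emph{revealed signal} $D(w,x)$ is the experiment that shows a binary symmetric signal of precision $\frac12+x$ with probability $w$ and a blank otherwise. We identify experiments with the distributions of posteriors they induce.

At a given stake, we consider three properties.
\begin{enumerate}[(1)]
\item \textbf{Attention Substitution}: if $\pi$ is optimal at $q$ and $\pi'$ is optimal at $q'>q$, then $\pi'\preceq\pi$ in the Blackwell order.
\item \textbf{Revealed Substitution}: the same comparison holds for their revealed signals.
\item \textbf{No Integration}: for all but at most one $q$, every optimal choice has $w\in\{0,1\}$.
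\end{enumerate}
An optimal choice with $w=0$ costs nothing. So (3) implies that an agent who pays for attention ignores the peer, which is the formulation of \citet{DH}. The two formulations agree when every informative choice is costly.

\section{Which Costs Deliver the Two Predictions?}

\subsection{Arbitrary Costs}

For $x\in[0,\frac12]$, define
\[
h(x)=\sup_{r\ge0}\{rx-g(r)\}.
\]
This is the convexified cost of reaching accuracy $\frac12+x$ without a peer. That is, $h$ is the largest lower semicontinuous, convex, nondecreasing function with $h(\E_\pi X)\le C(\pi)$ for all $\pi$.

\begin{proposition}[Equivalence]\label{p:main}
For any prior and any cost, the following are equivalent.
\begin{enumerate}[(i)]
\item No Integration holds at every stake.
\item Revealed Substitution holds at almost every stake.
\item At almost every stake, no optimal choice at any $q>\frac12$ has higher confidence than an optimal choice at $q=\frac12$.
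\item The dilution inequality $C(\pi)\ge w\,h(x)$ holds for every $\pi$ and $q$ with $w>0$.
\item $G(r,s)=(g(r)-s)^+$ for all $r,s\ge0$.
\end{enumerate}
When they hold, Revealed Substitution holds at every stake where $g$ is differentiable, hence at all but countably many. At such a stake the revealed signal is $D(1,g'(r))$ for $q<\frac12+g(r)/r$ and is uninformative for $q>\frac12+g(r)/r$.
\end{proposition}

The main step goes from substitution to No Integration. Let
\[
\varphi(r)=\min\{s\ge0:G(r,s)=0\}
\]
be the point at which the agent gives up on her own information. She integrates whenever $g(r)<s<\varphi(r)$. By the envelope theorem, $g'(r)$ is her confidence $x_0(r)$ without a peer. We show that $\varphi'(r)$ is her limiting confidence $\bar x(r)$ just before she gives up, where $\bar x(r)=0$ if $\varphi(r)=0$. Hence
\begin{equation}\label{e:identity}
\varphi(R)-g(R)=\int_0^R\big(\bar x(r)-x_0(r)\big)\,dr.
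\end{equation}
So a range of integration at stake $R$ can exist only if peers raise confidence at smaller stakes.

\subsection{The Blackwell Order}

A cost is \emph{symmetric} if it is unchanged by the reflection $p\mapsto1-p$. It is \emph{strictly monotone} if $\pi\succ\pi'$ implies $C(\pi)\ge C(\pi')$, with strict inequality when $C(\pi')<\infty$.

\begin{proposition}[Attention Substitution]\label{p:blackwell}
Let $\mu=\frac12$ and let $C$ be symmetric and strictly monotone.
\begin{enumerate}[(a)]
\item If Attention Substitution holds at almost every stake, then No Integration holds at every stake.
\item If $C$ is also convex, then each of the two properties in (a) is equivalent to
\begin{equation}\label{e:linear}
C(D(w,x))=w\,C(D(1,x))\quad\text{for all }w\in(0,1],\ x\in[0,\tfrac12].
\end{equation}
If \eqref{e:linear} holds and $C(D(1,\cdot))$ is strictly convex where finite, then Attention Substitution holds at every stake.
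\end{enumerate}
\end{proposition}

The cost $C(\pi)=H(\mu)-\E_\pi H(p)$ of \citet{DH} has $C(D(w,x))=w[H(\frac12)-H(\frac12+x)]$, so part (b) contains both of their propositions. It needs linearity only along dilutions of binary symmetric signals, and it shows that this much is necessary.

Two examples, verified in the appendix, mark the limits of the result. First, a single stake is not enough. The symmetric, convex, strictly monotone cost
\begin{equation}\label{e:chi}
C(\pi)=\tfrac12\Big[\big(\E_\pi\sqrt{1+4X^2}\big)^2-1\Big]
\end{equation}
violates No Integration at every stake but satisfies Attention Substitution for $r>2$. Second, part (a) is false without symmetry. Fix $0<a<b\le\frac12$. Let informative choices supported in $[\frac12-a,\frac12+b]$ cost $1+\Var_\pi(p)$, and let other informative choices be infeasible. Then Attention Substitution holds at every stake, while No Integration fails at large stakes. This is why Proposition~\ref{p:main} is stated for revealed signals.

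Among smooth posterior-separable costs, the uniform prior and the symmetry assumed by \citet{DH} are also necessary.

\begin{proposition}[Posterior-Separable Costs]\label{p:ps}
Let $C(\pi)=H(\mu)-\E_\pi H(p)$, where $H$ is continuous and strictly concave on $[0,1]$ and differentiable at $\mu$. The conditions of Proposition~\ref{p:main} hold if and only if $\mu=\frac12$ and $H(p)-H(1-p)$ is affine.
\end{proposition}

\section{Rationalizing Violations of the Predictions}

From now on the prior is uniform.

\subsection{$f$-Information Excludes No Rational Behavior}

Let $f:\mathbb{R}_+^2\to[0,\infty]$ be convex and lower semicontinuous with $f(1,1)=0$. Following \citet{BDP}, the $f$-information of an experiment $P=(P_0,P_1)$ with finitely many realizations $j$ is
\[
I_f(P)=\min_\alpha\sum_j\alpha_j\,f\Big(\frac{P_0(j)}{\alpha_j},\frac{P_1(j)}{\alpha_j}\Big).
\]
The minimum is over probability vectors, and $0\cdot f(y/0)$ means $\lim_{t\to\infty}f((1,1)+ty)/t$.

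\begin{proposition}[Universality]\label{p:f}
Given any cost $C$, let
\[
f(y_0,y_1)=\sup_{r,s\ge0}\Big\{\frac r4|y_1-y_0|-\frac s2(y_0+y_1)-G(r,s)\Big\}.
\]
At every $(r,q)$, if $\pi$ is optimal under $C$, then its revealed signal is optimal under $I_f$ and has $f$-information $C(\pi)$. At almost every $(r,q)$, all optimal choices under the two costs have the same $w$, the same $x$ and the same expenditure.
\end{proposition}

So in this task, varying the stake and the peer cannot reject $f$-information on the basis of accuracy, deference and expenditure without rejecting every cost.

\subsection{Smooth Costs Fit Finite Data}

A convex monotone cost is iteratively differentiable at $\pi$ \citep{LR} if its derivative toward each feasible $\pi'$ is $\int c_\pi\,d(\pi'-\pi)$, for a convex function $c_\pi$ that is differentiable on the support of $\pi$. The cost constructed below has this property at every $\pi$.

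\begin{proposition}[Finite Data]\label{p:data}
Fix $r=1$ and observations $(z_i,w_i,x_i)_{i\le n}$ with $0<z_1<\dots<z_n<\frac12$, $w_i\in(0,1)$ and $x_i\in(0,\frac12]$. If they arise from optimal choices under some cost, then
\begin{equation}\label{e:data}
w_1\ge\dots\ge w_n,\qquad w_i(x_i-z_i)\ge\sum_{j>i}w_j(z_j-z_{j-1})\quad\text{for all }i.
\end{equation}
If all these inequalities are strict, then some symmetric, convex, strictly monotone, iteratively differentiable cost makes $D(w_i,x_i)$ the unique optimum at $z_i$ for every $i$.
\end{proposition}

For illustration, \citet{DH} report peer accuracies of $0.629$ and $0.689$. The corresponding initial accuracies are $0.676$ and $0.684$, and the switching rates after disagreement are $0.220$ and $0.277$. An agent who flips a coin for her initial guess after a blank matches these with $(w,x)\approx(0.800,0.220)$ and $(0.762,0.242)$. These values satisfy \eqref{e:data} strictly. The second signal has both higher $x$ and higher $wx$, so it is strictly more informative. One smooth cost therefore fits these four pooled point estimates while spending strictly more on attention with the better peer.

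\subsection{Drift-Diffusion with Time-Varying Costs}

The preceding costs were built to fit behavior. We now consider a standard technology. The agent watches the log-likelihood ratio $L_t=(\theta-\frac12)t+B_t$, where $B$ is a Brownian motion. Other noise levels amount to a change of time units. She pays a continuous flow cost $c(t)$, bounded away from zero, and must stop by a deadline $T\in(0,\infty]$.

Let $\tau_q$ be her earliest optimal stopping time, and let $A_q$ be the accuracy of her own guess at that time. Let $v(t)$ be the continuation value at time $t$ of an agent who has no peer and whose belief is $\frac12$.

\begin{proposition}[Time-Varying Costs]\label{p:ddm}
At a given stake, No Integration holds if and only if $v(t)\ge v(0)$ for all $t<T$. In that case the stopping times $\tau_q$ satisfy Attention Substitution. The condition holds if $T=\infty$ and $c$ is nonincreasing. It fails if $T<\infty$, and it fails if $c$ is nondecreasing and not constant.
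\end{proposition}

\citet{DH} suggest informally that a rising flow cost can produce integration. The proposition shows that it always does, for an interval of peer accuracies.

\subsection{Deadlines Reverse Attention Substitution}

Write $\ell=\log\frac q{1-q}$ and $\ell'=\log\frac{q'}{1-q'}$.

\begin{proposition}[Attention Complementarity]\label{p:deadline}
Let $T<\infty$.
\begin{enumerate}[(a)]
\item Suppose $c$ is nondecreasing. For every stake and every $\gamma\in(0,1)$ there are $\varepsilon,\kappa>0$ such that, whenever $0<\ell'<\varepsilon$ and $0\le\ell\le\gamma\ell'$,
\[
\E\tau_{q'}-\E\tau_q\ge\kappa\ell'^2\qquad\text{and}\qquad A_{q'}-A_q\ge\kappa\ell'^2.
\]
\item For every $c$ and every $q<1$, as $r\to\infty$,
\[
\E\tau_q=T-\frac{\E\big[(|L_T|-\ell)^2\big]+o(1)}{2\log r}.
\]
So if $q<q'<1$ and $\ell+\ell'<2\E|L_T|$, then $\E\tau_{q'}>\E\tau_q$ at all large stakes.
\end{enumerate}
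\end{proposition}

The peer insures the agent against reaching the deadline undecided. This makes her more willing to go on testing a moderately strong belief. The peer also lets her quit early when the evidence is weak. For a weak peer she quits only just before the deadline, and this second effect is of smaller order than the first.

Since $\E|L_T|\ge T/2$, part (b) covers any two imperfect peers once $T$ is large. When $T=1$, an agent who samples to the end is right $69\%$ of the time, and $2\E|L_T|\approx1.79$. The two peers in the experiment have $\ell+\ell'\approx1.32$, so they satisfy the condition.

\section{Concluding Discussion}

Once stakes vary, substitution and the absence of integration express the same restriction on costs: there is no saving from learning only some of the time. Such savings are easy to generate, and a deadline alone is enough to make attention rise with the peer's accuracy. This does not establish that the experimental subjects were rational, since it says nothing about their mistaken beliefs about their peers.

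Two questions remain open. We sign the effect of a deadline for weak peers and for high stakes, but we do not determine the shape of $q\mapsto\E\tau_q$ at a fixed stake. And with more than two states, a peer's guess is more than a safe option, so our characterization does not cover that case.

\appendix

\section{Proofs for General Costs}

We first collect the properties of $G$. Identity \eqref{e:identity} follows from parts (b) and (c).

\begin{lemma}\label{l:G}
\begin{enumerate}[(a)]
\item If an optimal choice at $(r,s)$ has statistics $(w,x)$, then for all $r',s'\ge0$,
\begin{equation}\label{e:sub}
G(r',s')\ge G(r,s)+w\big[(r'-r)x-(s'-s)\big].
\end{equation}
In particular, $w$ is nonincreasing in $q$.
\item The functions $g$ and $\varphi$ are convex and satisfy $0\le g(r)\le\varphi(r)\le r/2$, so they are absolutely continuous on bounded intervals. If $\varphi(r)=g(r)$, then $G(r,s)=(g(r)-s)^+$ for all $s$. If $g(r)<s<\varphi(r)$, every optimal choice has $0<w<1$.
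\item Let $g$ and $\varphi$ be differentiable at $r>0$. Every optimal choice at $s=0$ has confidence $g'(r)$. If $\varphi(r)>0$, confidence tends to $\varphi'(r)$ as $s\uparrow\varphi(r)$, along any optimal choices. If $\varphi(r)=0$, then $\varphi'(r)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $G(r,s)=w(rx-s)-C(\pi)$. Using the same $\pi$ and keeping on the same event gives $G(r',s')\ge w(r'x-s')-C(\pi)$. So $(wx,-w)$ is a subgradient of the convex function $G$.

(b) The function $G$ is continuous, convex and nonincreasing in $s$. It is at least $(g(r)-s)^+$, and it vanishes for $s\ge r/2$. This gives the bounds. The epigraph of $\varphi$ is the convex set $\{G\le0\}$. If $\varphi(r)=g(r)$, convexity gives $G(r,s)\le g(r)-s$ on $[0,g(r)]$, and the formula follows. If $g(r)<s<\varphi(r)$, then $G(r,s)>0$. But an optimum with $w=0$ would give $G(r,s)\le0$, and one with $w=1$ would give $G(r,s)\le g(r)-s<0$.

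(c) At $s=0$ we have $w=1$, so \eqref{e:sub} with $s'=0$ makes $x$ a subgradient of $g$. For $s<\varphi(r)$ we have $G(r,s)>0$ and $w>0$. Taking $s'=\varphi(r')$ in \eqref{e:sub} and dividing by $w$ gives
\[
(r'-r)x\le\varphi(r')-s\qquad\text{for all }r'\ge0.
\]
So every limit point of $x$ as $s\uparrow\varphi(r)$ is a subgradient of $\varphi$ at $r$. If $\varphi(r)=0$, then $r$ minimizes $\varphi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
(i)$\Rightarrow$(v) follows from Lemma~\ref{l:G}(b).

(ii)$\Rightarrow$(iii) holds because garbling cannot increase the largest likelihood ratio of an experiment.

(iii)$\Rightarrow$(v). Lemma~\ref{l:G}(c) gives $\varphi'\le g'$ almost everywhere. Both functions vanish at zero, so $\varphi\le g$. Now apply Lemma~\ref{l:G}(b).

(v)$\Rightarrow$(iv). Take any $\pi$ and $q$ with $w>0$. For every $r\ge0$,
\[
0=G(r,g(r))\ge w\,(rx-g(r))-C(\pi).
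\]
Take the supremum over $r$.

(iv)$\Rightarrow$(i) and (ii). Let $\pi$ be optimal at $(r,s)$. If $w=0$, then $G(r,s)=0$ and so $s\ge g(r)$. If $w>0$, then
\[
(g(r)-s)^+\le G(r,s)\le w\,(rx-h(x)-s)\le w\,(g(r)-s)\le(g(r)-s)^+,
\]
so equality holds throughout. Hence $w=1$ when $s<g(r)$ and $w=0$ when $s>g(r)$, which is (i). When $w>0$ we also get $h(x)=rx-g(r)$, which says that $x$ is a subgradient of $g$ at $r$. If $g$ is differentiable at $r$, the revealed signals below, at and above the threshold are therefore $D(1,g'(r))$, some $D(w,g'(r))$, and the uninformative signal. These decrease in the Blackwell order. This proves (ii) and the final claims.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:blackwell}]
(a) Fix a stake at which Attention Substitution holds, and let $\pi$ be optimal at $q=\frac12$. Pooling the posteriors in $[\frac12,1]$, and pooling those in $[0,\frac12)$, leaves $\E X$ unchanged. By strict monotonicity, $\pi$ has support $\{\frac12-a,\frac12+b\}$ for some $a,b\ge0$. Its reflection is also optimal. An optimal choice at $q>\frac12$ is dominated by both, so its support lies in the convex hulls of both supports. Its confidence is thus at most $\min\{a,b\}\le\E_\pi X$. This is condition (iii) of Proposition~\ref{p:main}.

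(b) Let $\bar\pi$ be the equal mixture of $\pi$ and its reflection. At any $q$, pooling the posteriors of $\bar\pi$ that lead to the same decision rule yields the revealed signal of $\pi$. (At $q=\frac12$, split any atom at $p=\frac12$ equally.) Hence
\begin{equation}\label{e:pool}
C(\pi)\ge C(\bar\pi)\ge C(D(w,x)).
\end{equation}
All three choices have the same gross payoff. If $\pi$ is optimal, strict monotonicity forces $\bar\pi=D(w,x)$. Then $\pi$ is supported in $\{\frac12-x,\frac12,\frac12+x\}$ and has mean $\frac12$, so $\pi=\bar\pi$. Thus Attention Substitution and Revealed Substitution coincide at every stake.

Let $k(x)=C(D(1,x))$. This function is lower semicontinuous and nondecreasing. It is convex, because $C$ is convex and a mixture of signals $D(1,x)$ dominates the one with the average $x$. By \eqref{e:pool}, $g(r)=\max_x\{rx-k(x)\}$, so $h=k$ by convex duality. By \eqref{e:pool} again, the dilution inequality is equivalent to $C(D(w,x))\ge wk(x)$ for all $w>0$ and all $x$. Convexity of $C$ gives the opposite inequality, so it is equivalent to \eqref{e:linear}. Finally, strict convexity of $k$ makes the maximizer defining $g(r)$ unique, so $g$ is differentiable at every $r>0$. Proposition~\ref{p:main} now gives all the claims.
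\end{proof}

\begin{proof}[Verification of the two examples]
Under \eqref{e:chi}, every optimum is some $D(w,x)$ by the preceding proof. Since $C(D(1,x))=2x^2$, the optimum without a peer has $x>0$. For this $x$ and $0<w<1$ we have $C(D(w,x))<wC(D(1,x))$. Hence $G(r,g(r))>0$, and No Integration fails by Lemma~\ref{l:G}(b). Also, $\partial_xC(D(w,x))\le2w$. So for $r>2$, every informative optimum has $x=\frac12$. Since $w$ is nonincreasing in $q$, Attention Substitution holds.

In the second example, let $\pi_0$ be the choice supported on the two endpoints. Put $t=p-\frac12$ and $\psi(t)=(r|t|-s)^+$, and let $\lambda$ be the chord of $\psi$ over $[-a,b]$. If an informative $\pi$ is optimal, then $\lambda(0)\ge\E_\pi\psi\ge1$. The concave function $\lambda-\psi$ then satisfies
\[
\lambda(t)-\psi(t)\ge\min\Big\{\frac{t+a}a,\frac{b-t}b\Big\}\ge2(t+a)(b-t).
\]
Taking expectations gives $\E_{\pi_0}\psi-\E_\pi\psi\ge2(\Var_{\pi_0}(p)-\Var_\pi(p))$, so optimality forces $\pi=\pi_0$. The quantity $\E_{\pi_0}\psi$ is strictly decreasing in $q$ while it is positive, so Attention Substitution holds. For large $r$ the agent buys $\pi_0$ at every $z\in(a,\frac{a+b}2)$, and there $0<w<1$.
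\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ps}]
Write $C(\pi)=\E_\pi k(p)$, where $k(p)=H(\mu)+H'(\mu)(p-\mu)-H(p)\ge0$. Let
\[
J(t)=\max_p\{t(p-\tfrac12)-k(p)\},
\]
with unique maximizer $p(t)$. Since $k'(\mu)=0$, we have $p(-r)<\mu<p(r)$ for $r>0$. Let $m=\max\{J(r),J(-r)\}=\max_p\{rX-k(p)\}$.

We claim that $\varphi(r)=m$. If $s\ge m$, then $(rX-s)^+\le k(p)$ everywhere, so $G(r,s)=0$. If $s<m$, pick $p$ with $rX-s>k(p)$. Put weight $\varepsilon$ on $p$ and the rest on one point within $O(\varepsilon)$ of $\mu$. This costs $\varepsilon k(p)+o(\varepsilon)$, so $G(r,s)>0$.

Now $g(r)=m$ if and only if some $\pi$ with mean $\mu$ is supported on the maximizers of $rX-k(p)$. This happens if and only if $J(r)=J(-r)$. So $\varphi=g$ if and only if $J$ is even, which by convex duality means $k(p)=k(1-p)$. The only zero of $k$ is $\mu$, and $k'(\mu)=0$, so this is equivalent to the stated condition.
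\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:f}]
The function $f$ is convex and lower semicontinuous. Since $G\ge0=G(0,0)$, it is nonnegative and $f(t,t)=0$ for all $t\ge0$.

Take any finite experiment $P$. Realization $j$ has probability $m_j=\frac12(P_0(j)+P_1(j))$, and its posterior satisfies $m_jX_j=\frac14|P_1(j)-P_0(j)|$. For every $\alpha$, $r$ and $s$, the definition of $f$ and its nonnegativity give
\[
\alpha_j f\Big(\frac{P_0(j)}{\alpha_j},\frac{P_1(j)}{\alpha_j}\Big)\ge m_j(rX_j-s)^+-\alpha_jG(r,s).
\]
This includes the case $\alpha_j=0$. Summing over $j$ gives $\E(rX-s)^+-I_f(P)\le G(r,s)$.

Now let $\pi$ be optimal under $C$ at $(r,s)$, with revealed signal $D(w,x)$. Put $\alpha$-weight $\frac12$ on each of the two binary realizations and zero on the blank. The blank contributes nothing, because $f$ vanishes on the diagonal. Therefore
\[
I_f(D(w,x))\le f\big(w(1-2x),w(1+2x)\big)=\sup_{r',s'\ge0}\{w(r'x-s')-G(r',s')\}\le C(\pi).
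\]
So $D(w,x)$ attains the bound $G(r,s)$. It is therefore optimal under $I_f$ and costs exactly $C(\pi)$.

The two costs thus have the same convex function $G$, which is differentiable almost everywhere. At a point of differentiability, \eqref{e:sub} shows that every optimum under either cost has $(wx,-w)=\nabla G$ and expenditure $w(rx-s)-G(r,s)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:data}]
By Lemma~\ref{l:G}(a), the $w_i$ are nonincreasing and $G(1,z_{j-1})-G(1,z_j)\ge w_j(z_j-z_{j-1})$. Sum over $j>i$, and use $G(1,z_n)\ge0$ and $G(1,z_i)\le w_i(x_i-z_i)$. This gives \eqref{e:data}.

Suppose the inequalities are strict, so that in particular $x_i>z_i$. For small $\varepsilon>0$, set
\[
G_i=\varepsilon+\sum_{j>i}(w_j+\varepsilon)(z_j-z_{j-1}),\qquad e_i=w_i(x_i-z_i).
\]
Then $0<G_i<e_i$, and $G_j>G_i-w_i(z_j-z_i)$ for $j\ne i$. Hence
\begin{equation}\label{e:lead}
e_i-G_i>0\qquad\text{and}\qquad e_i-G_i>w_i(x_i-z_j)^+-G_j\quad(j\ne i).
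\end{equation}
For $\eta\in(0,\frac12)$, let $Y_j$ have a positive density on $[0,x_j]$, with mean $z_j$ and $\E|Y_j-z_j|\le\eta$. For $t\in[0,\frac12]$, put
\[
k_j(t)=\E(t-Y_j)^++\eta\big((t-x_j)^+\big)^2.
\]
Then $k_j(X)$ is a strictly convex, continuously differentiable function of $p$. We have $0\le k_j(t)-(t-z_j)^+\le2\eta$, and the difference is zero exactly at $t=0$ and $t=x_j$. Define
\[
U_0(\pi)=\eta\,\E_\pi X^2,\qquad U_j(\pi)=\E_\pi k_j(X)-G_j+\eta\big(\E_\pi k_j(X)-e_j\big)^2.
\]
Each $U_j$ is symmetric, convex and strictly monotone.

Let $\Psi(u)=\E\max_{0\le j\le n}(u_j+\xi_j)$, where the $\xi_j$ are independent with mean zero and smooth densities supported in $[-\eta,\eta]$. The function $\Psi$ is smooth, convex and nondecreasing, and $\Psi(u+t\mathbf 1)=\Psi(u)+t$. It is at least $\max_ju_j$, with equality when one coordinate leads all the others by more than $2\eta$.

Set $C=\Psi(U_0,\dots,U_n)$. This function is nonnegative, continuous, symmetric, convex and strictly monotone. Its derivative at any $\pi$ is a nonnegative combination of $X^2$ and the $k_j(X)$, so it is iteratively differentiable. For small $\eta$, the coordinate $U_0$ leads by more than $2\eta$ at the uninformative choice, which therefore costs zero. By \eqref{e:lead}, $U_i$ leads in the same way at $D(w_i,x_i)$, which therefore has net gain $G_i$ at $z_i$. For any $\pi$, the inequality $C\ge U_i$ gives
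\[
\E_\pi(X-z_i)^+-C(\pi)\le G_i-\E_\pi\big[k_i(X)-(X-z_i)^+\big]-\eta\big(\E_\pi k_i(X)-e_i\big)^2.
\]
The right side is less than $G_i$ unless $X\in\{0,x_i\}$ almost surely and $\PP_\pi(X=x_i)=w_i$. In that case $\pi=D(w_i,x_i)$.
\end{proof}

\section{Proofs for the Drift-Diffusion Model}

Let $\Lambda(y)=1/(1+e^{-y})$, so that $p_t=\Lambda(L_t)$ is the belief martingale. Let $u_q(y)=\max\{q,\Lambda(|y|)\}$. Except in the proof of Proposition~\ref{p:deadline}(b), we divide $c$ by the stake and take $r=1$.

Let $V_q(t,y)$ be the continuation value given $L_t=y$. It is lower semicontinuous, even in $y$, convex in $p=\Lambda(y)$ and nondecreasing in $q$. Call $(t,y)$ a \emph{continuation point} if $V_q(t,y)>u_q(y)$, and a \emph{stopping point} otherwise. We use the following standard facts \citep[Section 2]{PS}. Every optimal rule stops at a stopping point, and $\tau_q$ is the first time one is reached. The process $V_q(t,L_t)-\int_0^tc$ is a supermartingale, and it is a martingale until $\tau_q$.

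Write $d_q(y)=\big||y|-\ell\big|$, and let $N$ be the upper tail of the standard normal distribution.

\begin{lemma}\label{l:cross}
Fix $S<\infty$ and $\bar q<1$. There is $k_0>0$ such that the following hold for $q\le\bar q$, $0<\rho\le S$ and any starting point $y$.
\begin{enumerate}[(a)]
\item Sampling for time $\rho$ raises the expectation of $u_q$ by at least
\[
k_0\sqrt\rho\;N\big(d_q(y)/\sqrt\rho+1+\sqrt S/2\big).
\]
\item If $\alpha>0$ and $0<m\le d_q(y)-\rho/2$, then sampling for any stopping duration $\sigma\le\rho$ raises it by at most
\[
\frac{\alpha^2e^{\alpha^2\rho/2}}{2(\cosh(\alpha m)-1)}\,\E\sigma.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $y\ge0$. If $y\le\ell$, use $u_q\ge q+(p-q)^+$. If $y\ge\ell$, use $u_q\ge p+(q-p)^+$ and the martingale property. The displayed tail is a lower bound on the probability that $L$ ends at least $\sqrt\rho$ beyond $\ell$ on the other side. On that event the positive part is at least $k_0\sqrt\rho$, because $\Lambda'$ is bounded away from zero on compact sets.

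(b) The function $u_q$ is at most one. Within distance $d_q(y)$ of $y$, it agrees with one of the nonnegative affine functions $p$, $1-p$ or $q$ of the belief. So the gain is at most $\PP(|B_\sigma|\ge m)$, where $B$ is restarted at zero. Optional stopping for the martingale $e^{-\alpha^2t/2}\cosh(\alpha B_t)$ gives
\[
\E\big[e^{-\alpha^2\sigma/2}(\cosh(\alpha B_\sigma)-1)\big]=\E\big[1-e^{-\alpha^2\sigma/2}\big]\le\tfrac12\alpha^2\,\E\sigma.
\]
Now apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ddm}]
Lemma~\ref{l:cross}(a) with small $\rho$ shows that $v(t)>\frac12$ for $t<T$. If $T<\infty$, then $v(t)\to\frac12$ as $t\to T$, so the condition fails. Let $T=\infty$. If $c$ is nonincreasing, then $v$ is nondecreasing. If $c$ is nondecreasing and $c(t)>c(0)$, then the optimal rule from time $t$ is strictly cheaper when run from time $0$, so $v(t)<v(0)$.

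Suppose $v(t)\ge v(0)$ for all $t$, so that $T=\infty$. Symmetry and convexity give $V_{1/2}\ge v(0)$ everywhere. For $q\le v(0)$ it follows that $V_{1/2}\ge u_q$, and the supermartingale property gives $V_q=V_{1/2}$. For $q<v(0)$, the stopping points are then those of the problem without a peer, and all of them have $\Lambda(|y|)>q$. So $\tau_q=\tau_{1/2}$, and every optimal rule has $w=1$. For $q\ge v(0)$, the bound $u_q\le u_{v(0)}+q-v(0)$ gives $V_q(0,0)=q$, so $\tau_q=0$. When $q>v(0)$ this bound is strict wherever the agent keeps her guess, so every optimal rule has $w=0$. Both predictions follow.

Suppose instead that $v(t)<v(0)$ for some $t<T$, and take any $q$ strictly between these values. The segment $[0,t]\times\{0\}$ lies in the open continuation region of the problem without a peer. So with positive probability $\tau_{1/2}>t$ and $V_{1/2}(t,L_t)<q$. Stopping at $t$ and deferring on that event shows that $V_q(0,0)>v(0)>q$. Hence every optimal rule has $0<w<1$.
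\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:deadline}(a)]
Write $\tau=\tau_q$ and $\tau'=\tau_{q'}$. The letter $k$ denotes positive constants that depend only on $c$, $T$ and $\gamma$ and may change between uses. All estimates are for small $\ell'$, uniformly in $\ell\in[0,\gamma\ell']$.

\medskip\noindent\emph{Step 1: the stopping region.}
Let $\beta(\rho)=\sqrt{\frac12\rho\log(1/\rho)}$. On $(0,1/e)$, $\beta$ is increasing and $\beta(\rho)/\rho$ is decreasing. If $d_q(y)\le\beta(\rho)$, the gain in Lemma~\ref{l:cross}(a) is at least $\rho^{3/4+o(1)}$ as $\rho\to0$, which exceeds $c(T)\rho$. So there is $\rho_0\in(0,\min\{T,1/e\})$ such that, for all $q\le\frac34$ and $t<T$,
\begin{equation}\label{e:cont}
d_q(y)\le\beta(\min\{\rho_0,T-t\})\quad\Longrightarrow\quad(t,y)\text{ is a continuation point}.
\end{equation}
Put $t_1=T-\rho_0$ and $a=\beta(\rho_0)/2$. We take $\ell'<a$, which implies $q'<\frac34$.

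The function $V_q-p$ is nonnegative and convex in $p$, and it tends to zero as $p\to1$. So the stopping points with $|y|\ge\ell$ are those with $|y|\ge b_q(t)$, where
\[
b_q(t)=\inf\{y:V_q(t,y)=\Lambda(y)\}.
\]
This boundary is nondecreasing in $q$. It is nonincreasing in $t$, because $V_q$ is nonincreasing in $t$ when $c$ is nondecreasing. Lemma~\ref{l:cross}(b) with $\alpha=1$ and $\rho=T$ gives a bound $b_q\le\bar b$ for all $q\le\frac34$. For $t\le t_1$, \eqref{e:cont} shows that $b_q(t)>2a$ and that the continuation points are exactly those with $|y|<b_q(t)$. The same holds for $q'$.

\medskip\noindent\emph{Step 2: earlier stopping has a negligible effect.}
On the event $\tau'<\tau$, we have $V_{q'}\ge V_q>\Lambda(|L|)$ at time $\tau'$. Since the $q'$-agent stops there, $|L_{\tau'}|<\ell'$. By \eqref{e:cont}, $T-\tau'\le\rho'$, where $\rho'\in(0,\rho_0)$ solves $\beta(\rho')=\ell'$. Note that $\rho'=o(\ell'^2)$.

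Conditional on the history at $\tau'$, both $|L_T-L_{\tau'}|$ and $|L_\tau-L_{\tau'}|$ then have mean at most $\sqrt{\rho'}+\rho'/2=o(\ell')$. The first bound gives $\PP(\tau'<\tau)\le2\PP(|L_T|\le2\ell')=O(\ell')$. Since $\Lambda$ is Lipschitz, we obtain
\begin{equation}\label{e:loss}
\E(\tau-\tau')^+=o(\ell'^2),\qquad\E\big[\Lambda(|L_\tau|)-\Lambda(|L_{\tau'}|);\,\tau'<\tau\big]=o(\ell'^2).
\end{equation}

\medskip\noindent\emph{Step 3: the better peer raises the value of an undecided agent.}
We claim that
\begin{equation}\label{e:value}
V_{q'}(t_1,y)-V_q(t_1,y)\ge k\ell'^2\qquad\text{for }|y|\le a.
\end{equation}
Let $q''=\Lambda(\gamma\ell')\in[q,q')$. Starting from $(t_1,y)$, write
\[
L_t=\frac{T-t}{\rho_0}\,y+\frac{t-t_1}{\rho_0}\,L_T+Z_t,
\]
where $Z$ is a Brownian bridge independent of $L_T$. By the law of the iterated logarithm, $Z_t/\beta(T-t)\to0$ as $t\to T$. This ratio is thus a centered Gaussian element of the space of continuous functions on $[t_1,T]$. Such an element lies in any given ball around zero with positive probability. So with probability at least $k\ell'$, we have both $|L_T|<\gamma\ell'$ and $|Z_t|\le\beta(T-t)/2$ for all $t\in[t_1,T)$.

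On this event $|L_t|\le\gamma\ell'+\beta(T-t)$ throughout, since $a(T-t)/\rho_0\le\beta(T-t)/2$. By \eqref{e:cont}, the $q''$-agent stops with $|L|<\gamma\ell'$ and defers. Using her stopping rule with the peer $q'$ gives $V_{q'}\ge V_{q''}+(q'-q'')k\ell'$ at $(t_1,y)$. Since $V_{q''}\ge V_q$ and $q'-q''\ge k\ell'$, this proves \eqref{e:value}.

\medskip\noindent\emph{Step 4: the $q$-agent often stops where her boundary is not steep.}
Let $I=[t_1/3,2t_1/3]$ and $M=30(\bar b+a)/t_1$. Call $t\in I$ \emph{good} if $b_q$ is continuous at $t$ and
\[
b_q(u)\ge b_q(t)-M(u-t)\qquad\text{for all }u\in[t,t_1].
\]
The monotone function $b_q$ falls by at most $\bar b$ and has countably many discontinuities. By the Vitali covering lemma, the times in $I$ that are not good have measure at most $5\bar b/M\le|I|/2$.

Take $t<t'$ in $I$. If $L$ first leaves the fixed interval $(-b_q(t),b_q(t))$ during $(t,t']$, then $\tau\in(t,t']$, because $b_q$ is nonincreasing. The density of the exit time from $(-b,b)$ is positive and jointly continuous in time and $b$. It is therefore bounded away from zero on $I\times[2a,\bar b]$. So the law of $\tau$ dominates $k$ times Lebesgue measure on $I$. At a good stopping time $|L_\tau|=b_q(\tau)$, and symmetry gives
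\begin{equation}\label{e:good}
\PP\big(\tau\text{ is good and }L_\tau=b_q(\tau)\big)\ge k.
\end{equation}

\medskip\noindent\emph{Step 5: the $q'$-agent continues near such points.}
Fix a good $t$. For $u\in[t,t_1]$, put
\[
\Gamma(u)=\max\{b_q(t)-M(u-t),\,-a/2\},\qquad Y_u=\Gamma(u)-L_u.
\]
In the strip $0<Y_u<a/2$ we have $-a<L_u<b_q(u)$, so both agents continue. At time $t_1$ the strip is $-a<L_{t_1}<-a/2$.

Given $\theta$, the process $Y$ is a Brownian motion with drift bounded by $M+\frac12$. Let $0<\eta\le a/8$. From any point of $[\eta,2\eta]$, it reaches $a/4$ before $0$ with probability at least $k\eta$, by comparison with constant drift. From $a/4$, it stays in $(0,a/2)$ for time $T$ with probability at least $k$. (For these two estimates, extend $\Gamma$ as a constant past $t_1$.) So from $Y_u\in[\eta,2\eta]$, the path stays in the strip until $t_1$ with probability at least $k\eta$. Until the $q$-agent stops, $V_{q'}-V_q$ is a nonnegative supermartingale along the path. By \eqref{e:value},
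\[
V_{q'}-V_q\ge k\eta\ell'^2\qquad\text{wherever }Y_u\in[\eta,2\eta].
\]

Now take $\eta$ small, and start at $(u,y)$ with $u\in[t,t+\eta^2]$ and $|\Gamma(u)-y|\le2\eta$. By Brownian scaling, sampling for time $\eta^2$ leads to $Y\in[\eta,2\eta]$ with probability at least $k$. Since $V_{q'}\ge V_q\ge p$ everywhere and beliefs are a martingale,
\[
V_{q'}(u,y)\ge\Lambda(y)+k_1\eta\ell'^2-c(T)\eta^2,
\]
where $k_1>0$ does not depend on $\eta$. Choose $\eta=k_1\ell'^2/(2c(T))$, so that $V_{q'}(u,y)>\Lambda(y)$. For small $\ell'$ we have $y\ge2a-M\eta^2-2\eta>\ell'$, so $u_{q'}(y)=\Lambda(y)$. All these points are therefore continuation points for $q'$.

\medskip\noindent\emph{Step 6: conclusion.}
Let $F$ be the event that the event in \eqref{e:good} occurs and that, with $t=\tau$, the following hold: $|Y|\le2\eta$ on $[t,t+\eta^2]$; $Y_{t+\eta^2}\in[\eta,2\eta]$; and the path then stays in the strip until $t_1$. By the strong Markov property, Brownian scaling and Step 5, $\PP(F)\ge k\eta$, which is at least a constant times $\ell'^2$.

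On $F$ we have $\tau\le2t_1/3$ and $\tau'>t_1$. Thus $\E(\tau'-\tau)^+\ge k\ell'^2$. Together with \eqref{e:loss}, this proves the claim about time.

For accuracy, let $R_t=\pm(p_t-\frac12)$ for $t\ge\tau$, with the sign chosen so that $R_\tau\ge0$. This is a bounded martingale, and $\Lambda(|L_t|)=\frac12+R_t+2R_t^-$. On $F$ we have $R_{t_1}^-\ge\frac12-\Lambda(-a/2)$. Optional stopping and Jensen's inequality give
\[
\E\big[\Lambda(|L_{\tau'}|)-\Lambda(|L_\tau|);\,\tau\le\tau'\big]=2\,\E\big[R_{\tau'}^-;\,\tau\le\tau'\big]\ge2\,\E\big[R_{t_1}^-;F\big]\ge k\ell'^2.
\]
Together with \eqref{e:loss}, this proves the claim about accuracy.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:deadline}(b)]
Let $\lambda=\log r$, and use the same process $L$ for all stakes. Fix $\varepsilon\in(0,1)$. Suppose $\rho=T-t>0$ and $d_q(y)^2\le2(1-\varepsilon)\lambda\rho$. By Lemma~\ref{l:cross}(a), sampling from $(t,y)$ until $T$ raises the expected reward by at least $\sqrt\rho\,r^{\varepsilon+o(1)}$, uniformly in $t$ and $y$. For large $r$ this exceeds $\rho\max c$, so the agent continues. Hence, for large $r$,
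\begin{equation}\label{e:upper}
2(1-\varepsilon)\lambda(T-\tau_q)\le d_q(L_{\tau_q})^2\le\sup_{t\le T}d_q(L_t)^2.
\end{equation}
It follows that $\tau_q\to T$, and then that $\limsup\lambda(T-\tau_q)\le d_q(L_T)^2/2$.

For the lower bound, fix rationals $m,\zeta>0$ with $\zeta<m^2/2$. Apply Lemma~\ref{l:cross}(b) with $\rho=\zeta/\lambda$ and $\alpha=m/\rho$. If $d_q(y)\ge m+\rho/2$, sampling from $(T-\rho,y)$ for duration $\sigma$ raises the expected reward by at most
\[
O(\lambda^2)\,r^{1-m^2/(2\zeta)}\,\E\sigma=o(1)\,\E\sigma.
\]
So for large $r$ these are stopping points. On any path with $d_q(L_T)>m$, continuity gives $\tau_q\le T-\zeta/\lambda$ for all large $r$. Hence $\liminf\lambda(T-\tau_q)\ge d_q(L_T)^2/2$.

The right side of \eqref{e:upper} is integrable, so dominated convergence yields the formula. The comparison follows from
\[
\E\big[(|L_T|-\ell)^2\big]-\E\big[(|L_T|-\ell')^2\big]=(\ell'-\ell)\big(2\E|L_T|-\ell-\ell'\big).\qedhere
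\]
\end{proof}

\end{document}
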